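\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amssymb,mathrsfs}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\en}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Om}{\overline\Omega}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Van der Waals mixtures with and without diffusion]{Global solutions to a van der Waals mixture model with and without mass diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Darcy flow of a van der Waals mixture is studied with and without mass diffusion. Without diffusion, the equations form a hyperbolic-parabolic system in which the pressure does not decouple from the composition. For impermeable walls and any space dimension, global weak solutions are constructed for all data of finite free energy, including vacuum, and the pressure is shown to converge exponentially fast. Smooth data of any size without vacuum yield unique global classical solutions. The only structural hypothesis is mechanical stability, and the constant $27/8$ in this condition is optimal for classical solvability. With diffusion, the known decay rate $1/t$ is improved to an exponential one, assuming only that the Hessian of the free energy is positive definite. For smooth positive data, the vanishing diffusion limit is proved with a rate.
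\end{abstract}

\maketitle

\section{Introduction}

Compositional models describe how the components of a fluid are carried through porous rock, for instance in gas recovery or carbon dioxide storage. In a basic model of this kind, all components move with the Darcy velocity and diffuse relative to each other with a small intensity $\eps$. For van der Waals mixtures, J\"ungel, Miky\v{s}ka, and Zamponi \cite{JMZ18} constructed global weak solutions for $\eps>0$ and proved that they approach equilibrium with rate $1/t$. They left open whether the rate is exponential, whether impermeable walls can be treated, and whether solutions exist for $\eps=0$ and arise as limits when $\eps\to0$.

In this paper, we give positive answers to these questions, the last one for smooth positive data. The main mathematical novelty is a bound for the divergence of the Darcy velocity which requires no regularity of the composition.

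\subsection*{Model equations}

Let $\Omega\subset\R^d$ ($d\ge1$) be a bounded connected domain with smooth boundary and exterior normal $\nu$. The mass densities $c=(c_1,\ldots,c_n)$ solve
\begin{equation}\label{1.c}
  \pa_t c_i=\diver\bigg(c_i\na p+\eps\sum_{j=1}^nD_{ij}(c)\na\mu_j\bigg)
  \quad\mbox{in }\Omega,\ t>0,\qquad c(0)=c^0.
\end{equation}
Let $b\in(0,\infty)^n$, let $A=(a_{ij})$ be symmetric with positive entries, and set $\rho=\sum_ic_i$ and $\sigma=(1-b\cdot c)^{-1}$. The free energy, the chemical potentials, and the pressure are
\begin{equation}\label{1.F}
\begin{aligned}
  \en(c)&=\sum_{i=1}^nc_i(\log c_i-1)+\rho\log\sigma-c\cdot Ac,\\
  \mu_i&=\frac{\pa\en}{\pa c_i}=\log c_i+\log\sigma+b_i\rho\sigma-2(Ac)_i,\\
  p&=c\cdot\mu-\en=\rho\sigma-c\cdot Ac.
\end{aligned}
\end{equation}
The functions $\en$ and $p$ are defined on $\dom_0=\{c\in[0,\infty)^n:b\cdot c<1\}$, and $\mu$ is defined on the interior $\dom$ of $\dom_0$. The composition $z=c/\rho$ lies in the simplex $\Sigma=\{z\in[0,1]^n:\sum_iz_i=1\}$. As in \cite{JMZ18}, the matrix $D(c)$ is symmetric and satisfies
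$$
  D_0|\Pi v|^2\le v\cdot D(c)v\le D_1|\Pi v|^2\quad\mbox{for }v\in\R^n,
$$
where $D_0>0$ and $\Pi$ is the orthogonal projection onto $\ell^\perp$, $\ell=(1,\ldots,1)$. We assume that $D$ is continuous on $\overline\dom$. The diffusion flux involves only $w:=\Pi\mu$. We impose either no-flux or equilibrium boundary conditions,
\begin{align}
  (c\otimes\na p+\eps D(c)\na w)\nu&=0\quad\mbox{on }\pa\Omega,\label{1.nf}\\
  \mu&=0\quad\mbox{on }\pa\Omega,\label{1.eq}
\end{align}
and $c^\Gamma$ denotes the state with $\mu(c^\Gamma)=0$. Our structural hypotheses are
\begin{align}
  &z\cdot Az<\tfrac{27}{8}\,b\cdot z\quad\mbox{for all }z\in\Sigma
  &&\mbox{(used for }\eps=0),\tag{S}\label{S}\\
  &\en''(c)\mbox{ is positive definite for all }c\in\dom
  &&\mbox{(used for }\eps>0).\tag{C}\label{C}
\end{align}
Condition \eqref{S} says that the bulk modulus $K(c)=c\cdot p'(c)$ is positive for $c\neq0$, and \eqref{C} says that \eqref{1.c} is parabolic. Both follow from the smallness assumption in \cite{JMZ18}; see Section \ref{sec.opt}. For example, if $a_{ij}=a_0$ and $b_i=b_0$, then each of them means $a_0/b_0<27/8$, while \cite{JMZ18} requires $a_0/b_0<1/(16n)$.

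For $\eps=0$, the closest result is due to Druet and J\"ungel \cite{DJ20}. They obtained global classical and weak solutions without vacuum for pressures $p=G(\Lambda(c))$ with $\Lambda$ homogeneous of degree one. Then $K$ is a function of $p$, and the pressure solves a closed porous-medium equation. The tissue growth models in \cite{BHIM12,GPS19,Jac22} have a pressure of the same type. The van der Waals pressure is not of this type unless all $b_i$ coincide. For related systems without such a decoupling, local classical solutions were found in \cite{DHJ23}, and global ones for small data in \cite{Wu14}. Bothe \cite{Bot26} recently constructed global classical solutions for ideal ternary mixtures with Maxwell--Stefan diffusion under smallness or low-density conditions. We are not aware of any global existence result for \eqref{1.c}-\eqref{1.F} with $\eps=0$ and large data.

\subsection*{Main difficulties}

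For $\eps=0$, equation \eqref{1.c} with \eqref{1.nf} is formally equivalent to
\begin{equation}\label{1.pz}
  \pa_tp=K(p,z)\Delta p+|\na p|^2,\quad \pa_tz=\na p\cdot\na z\quad\mbox{in }\Omega,
  \qquad \pa_\nu p=0\quad\mbox{on }\pa\Omega.
\end{equation}
The {\em first difficulty} is that $z$ is only transported. Hence $K$ has to be treated as a measurable coefficient, which moreover vanishes in vacuum. We show that $p$ is nevertheless uniformly continuous, and this makes the term $|\na p|^2$ subcritical.

The {\em second difficulty} is that classical solutions require a modulus of continuity for $z$, hence an almost Lipschitz continuous velocity. The theory of nondivergence equations with measurable coefficients does not provide this. Our key observation is that the material derivative $q=\pa_tp-|\na p|^2=K\Delta p$ solves
$$
  \pa_t\Big(\frac qK\Big)-\diver\Big(\frac qK\na p\Big)
  =\diver\big(\na q+2D^2p\na p-\Delta p\na p\big).
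$$
Since $z$ is constant along the flow, no derivative of $z$ appears in the energy estimates for this equation. We deduce that $\Delta p$ is bounded and then argue as Yudovich \cite{Yud63} did for the Euler equations. For the porous-medium equation, the study of $\Delta p$ goes back to \cite{AB79}.

The {\em third difficulty} is the strong compactness of $z$ in the presence of vacuum. We obtain it by renormalization \cite{DL89}, using a bound for $p|D^2p|^2$. Such bounds are known for $p=\rho^\gamma$ \cite{DP21,GPS19,Jac22}. The argument used there needs $K\ge\frac23p$, which does not follow from \eqref{S}, and we remove this restriction by means of the continuity of $p$.

\subsection*{Global existence without diffusion}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. A measurable function $c^0:\Omega\to\dom_0$ is {\em admissible} if $c^0\not\equiv0$ and $\en(c^0)\in L^1(\Omega)$. A {\em weak solution} is a function $c:\Omega\times[0,\infty)\to\dom_0$, weakly continuous in time in $L^2(\Omega)$, such that $c(0)=c^0$, $p=p(c)\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$,
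\begin{equation}\label{1.weak}
  \int_\Omega c\cdot\phi\,dx\Big|_0^t=\int_0^t\int_\Omega\big(c\cdot\pa_t\phi
  -(c\otimes\na p+\eps D(c)\na w):\na\phi\big)dxds
\end{equation}
for all $t>0$ and $\phi\in C^1(\Om\times[0,t];\R^n)$, and
\begin{equation}\label{1.ei}
  \int_\Omega\en(c(t))dx+\int_s^t\int_\Omega\big(|\na p|^2+\eps\na w:D(c)\na w\big)dxdt'
  \le\int_\Omega\en(c(s))dx
\end{equation}
for $s=0$ and a.e.\ $s>0$, and all $t\ge s$. If $\eps>0$, we require that $w\in L^2_{\rm loc}([0,\infty);H^1(\Omega;\ell^\perp))$, and that $c\in\dom$ and $w=\Pi\mu(c)$ a.e.\ in $\{\rho>0\}$. In the case \eqref{1.eq}, $\phi$ vanishes on $\pa\Omega$ and $(p,w)=(p(c^\Gamma),0)$ there.

The following identity was derived formally in \cite{JMZ18}:
\begin{equation}\label{1.ii}
  \int_\Omega\rho(t)f(z(t))dx=\int_\Omega\rho^0f(z^0)dx\quad\mbox{for all }f\in C^0(\Sigma),\ t>0.
\end{equation}
Let $R(k,z)$ be the total density at pressure $k$ and composition $z$. The final pressure $p^\infty>0$ is determined by
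\begin{equation}\label{1.pinf}
  \int_\Omega\frac{\rho^0}{R(p^\infty,z^0)}dx=|\Omega|.
\end{equation}

\begin{theorem}[Existence and large-time asymptotics for $\eps=0$]\label{thm.weak}
Let $\eps=0$, let \eqref{S} hold, and let $c^0$ be admissible. Then there exists a weak solution to \eqref{1.c}-\eqref{1.nf} with the following properties.
\begin{enumerate}[\rm(i)]
\item The pressure is continuous in $\Om\times(0,\infty)$, it satisfies $p\le C(1+t^{-1/2})$, and \eqref{1.ii} holds.
\item There exist $t_*,C,\lambda>0$ and $c^\infty:\Omega\to\dom_0$ with $p(c^\infty)=p^\infty$ such that, for $t\ge t_*$,
$$
  \|p(t)-p^\infty\|_{C^1(\Om)}+\|\Delta p(t)\|_\infty+\|c(t)-c^\infty\|_{H^1(\Omega)'}\le Ce^{-\lambda t}.
$$
Moreover, $c(t)\to c^\infty$ strongly in $L^2(\Omega)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

In particular, vacuum disappears in finite time. In \cite[Theorem 4]{JMZ18}, exponential decay of the pressure was shown, with isobaric boundary conditions, for $d=2$, small $\na p(c^0)$, and smooth solutions whose existence was assumed.

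Fix $\alpha\in(0,1)$. A solution on $[0,T)$ is called {\em classical} if $\rho>0$, $\pa_\nu p=0$ on $\pa\Omega$, and $c\in C^1(\Om\times[0,T'])$, $p\in C^{2+\alpha,1+\alpha/2}(\Om\times[0,T'])$ for all $T'<T$.

\begin{theorem}[Global classical solutions]\label{thm.class}
Let $\eps=0$ and let \eqref{S} hold. Assume that $c^0\in C^{1+\alpha}(\Om;\dom_0)$, $\rho^0>0$ in $\Om$, $p^0:=p(c^0)\in C^{2+\alpha}(\Om)$, and $\pa_\nu p^0=0$ on $\pa\Omega$. Then \eqref{1.c}-\eqref{1.nf} has a unique global classical solution. It has the properties stated in Theorem \ref{thm.weak}, and $\|c(t)-c^\infty\|_\infty\le Ce^{-\lambda t}$.
\end{theorem}

The constant $27/8$ cannot be increased: if $z\cdot Az>\frac{27}{8}b\cdot z$ for some $z\in\Sigma$, there are such data without any local classical solution (Section \ref{sec.opt}).

\subsection*{Exponential decay with diffusion}

\begin{theorem}[Existence and large-time asymptotics for $\eps>0$]\label{thm.eps}
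Let $\eps>0$, let \eqref{C} hold, and let $c^0$ be admissible. In the case \eqref{1.eq}, set $c^\infty=c^\Gamma$. In the case \eqref{1.nf}, assume that $c_i^0\not\equiv0$ for all $i$ and set $c^\infty=|\Omega|^{-1}\int_\Omega c^0dx$. Then a weak solution exists, and every weak solution satisfies
$$
  \|c(t)-c^\infty\|_2^2\le Ce^{-\lambda\min\{1,\eps\}t}\int_\Omega\big(\en(c^0)-\en(c^\infty)\big)dx,\quad t>0.
$$
The constants $C,\lambda>0$ are independent of $\eps$ and, in the case \eqref{1.eq}, of $c^0$.
\end{theorem}

The estimate applies in particular to the solutions of \cite[Theorem 1]{JMZ18}. The idea is to use $(p,w)$ as coordinates, since the dissipation controls exactly the gradients of these variables.

\subsection*{The vanishing diffusion limit}

\begin{theorem}[Vanishing diffusion and weak-strong uniqueness]\label{thm.lim}
Under the assumptions of Theorem \ref{thm.class}, let $\bar c$ be a global classical solution, and let $c$ be a weak solution to \eqref{1.c}-\eqref{1.nf} with the same initial datum and some $\eps\ge0$.
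\begin{enumerate}[\rm(i)]
\item If $\eps>0$, \eqref{C} holds, and $c^0(\Om)\subset\dom$, then for all $T>0$,
$$
  \sup_{0<t<T}\|c(t)-\bar c(t)\|_2^2+\int_0^T\|p(c)-p(\bar c)\|_{H^1(\Omega)}^2dt\le C_T\eps.
$$
\item If $\eps=0$ and $c$ satisfies \eqref{1.ii}, then $c=\bar c$.
\end{enumerate}
\end{theorem}

We do not prove uniqueness or the limit $\eps\to0$ for rough data. Nor do we treat equality in \eqref{S}, or the case $\eps=0$ with open boundaries, where the composition has to be prescribed on the inflow part.

Section \ref{sec.model} contains the basic identities and the discussion of the hypotheses, and Section \ref{sec.aux} collects auxiliary results. Theorems \ref{thm.weak} and \ref{thm.class} are proved in Section \ref{sec.zero}, Theorem \ref{thm.eps} in Section \ref{sec.eps}, and Theorem \ref{thm.lim} in Section \ref{sec.lim}.


\section{Pressure equation and energy identities}\label{sec.model}

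We write $f\simeq g$ if $f/C\le g\le Cf$ with a constant $C$ depending only on $A$ and $b$. The bulk modulus equals $K=\rho\sigma^2-2c\cdot Ac=c\cdot\en''c$. With $y=b\cdot c\in[0,1)$ and $\vartheta=(z\cdot Az)/(b\cdot z)$, we have
$$
  p=\rho\sigma\big(1-\vartheta y(1-y)\big),\quad K=\rho\sigma^2\big(1-2\vartheta y(1-y)^2\big),
  \quad\sigma=1+(b\cdot z)\rho\sigma.
$$
The maxima of $y(1-y)$ and $y(1-y)^2$ are $1/4$ and $4/27$. Thus \eqref{S} is equivalent to $K\simeq\rho\sigma^2$, and \eqref{C} implies that $\vartheta\le27/8$. Under either hypothesis, $p\ge\frac{5}{32}\rho\sigma$, so that
\begin{equation}\label{2.eos}
  p\simeq\rho\sigma,\quad\sigma\simeq1+p,\quad\rho\simeq\frac{p}{1+p},\quad
  \frac1C\log(2+p)-C\le\en\le C\log(2+p).
\end{equation}

\subsection{Energy identities}

Let \eqref{S} hold and $\eps=0$. The map $\rho\mapsto p(\rho z)$ is an increasing bijection from $[0,1/(b\cdot z))$ onto $[0,\infty)$. Its inverse $R(p,z)$ is smooth. Regarding $K$ as a function of $(p,z)$, we have
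\begin{equation}\label{2.K}
  \pa_pR=\frac RK,\quad K\simeq p(1+p),\quad RK\simeq p^2,\quad
  \frac Kp\to1\mbox{ as }p\to0\mbox{ uniformly in }z.
\end{equation}
The function $k\mapsto\int_\Omega\rho^0/R(k,z^0)dx$ decreases strictly from $\infty$ to $\int_\Omega b\cdot c^0dx<|\Omega|$, so \eqref{1.pinf} has a unique solution.

With $D_t=\pa_t-\na p\cdot\na$, equation \eqref{1.c} reads $D_tc=c\Delta p$. For classical solutions, this is equivalent to $D_tz=0$ and $D_tp=K\Delta p$, that is, to \eqref{1.pz}. The maximum principle gives $\min p^0\le p\le\max p^0$. For every $C^1$ function $f(p,z)$,
\begin{equation}\label{2.id}
  \pa_t(\rho f)-\diver(\rho f\na p)=\rho D_tf=\rho K\,\pa_pf\,\Delta p.
\end{equation}
If $f$ depends only on $z$, this yields \eqref{1.ii}. If
$$
  \rho f=\en_0(c):=\en(c)-\rho\sum_{i=1}^nz_i\log z_i=\rho(\log\rho-1)+\rho\log\sigma-c\cdot Ac,
$$
the right-hand side of \eqref{2.id} equals $p\Delta p$. Together with \eqref{1.ii}, this shows that \eqref{1.ei} holds with equality.

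For $k>0$, we introduce
$$
  e_k=\rho\int_k^p\frac{s-k}{(RK)(s,z)}ds,\qquad e_k^\pm=e_k\mathbf{1}_{\{\pm(p-k)>0\}}.
$$
By \eqref{2.id} and \eqref{2.K},
\begin{gather}
  \pa_te_k^\pm-\diver(e_k^\pm\na p)=\pm(p-k)_\pm\Delta p,\label{2.ek}\\
  e_k\simeq\frac{p}{1+p}\psi\Big(\frac pk\Big),\qquad\psi(s)=\log s-1+\frac1s,\label{2.psi}
\end{gather}
where $u_\pm=\max\{\pm u,0\}$. Note that $s\psi(s)\le(s-1)^2$ for all $s>0$ and $s\psi(s)\ge(s-1)^2/4$ for $0<s\le2$.

\subsection{Discussion of the hypotheses}\label{sec.opt}

For $v\in\R^n$, set $u=v+\sigma(b\cdot v)c$ and $Q=\sum_iu_i^2/c_i$. Then $v\cdot\en''v=Q-2v\cdot Av$ and $v=u-(b\cdot u)c$. Since $|u|^2\le Q/b_{\min}$, $|b\cdot u|^2\le b_{\max}Q$, and $|c|\le1/b_{\min}$, we have $|v|^2\le4b_{\max}Q/b_{\min}^2$. Thus \eqref{C} holds if the largest eigenvalue $\lambda^*$ of $A$ is less than $b_{\min}^2/(8b_{\max})$. In this case $z\cdot Az\le\lambda^*<b\cdot z$, so \eqref{S} holds too. In \cite{JMZ18}, it is assumed that $\lambda^*<b_{\min}^2/(16b_{\max})$.

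Suppose now that $z\cdot Az>\frac{27}{8}b\cdot z$ for some $z\in\Sigma$. Then $K(\rho_*z)<0$ for $\rho_*=1/(3b\cdot z)$. Let $c^0=\rho^0z$, where $\rho^0\in C^{2+\alpha}(\Om)\setminus C^3(\Omega)$ is uniformly close to $\rho_*$ and constant near $\pa\Omega$. A classical solution would keep the composition $z$, and for small times it would solve $\pa_t\rho=\diver(K(\rho z)\na\rho)$ with $K<0$. After reversing time, interior parabolic regularity gives $\rho^0\in C^\infty(\Omega)$, a contradiction.


\section{Auxiliary results}\label{sec.aux}

We use the following known facts.

(T1) {\em De Giorgi iteration} \cite[Chapter II, \S\S3, 5]{LSU68}. Let $Y_j\ge0$ satisfy $Y_{j+1}\le C_0B^jY_j^{1+\beta}$ with $B>1$, $\beta>0$. If $C_0Y_0^\beta\le B^{-1/\beta}$, then $Y_j\to0$. Moreover, for intervals $I$ of length at most one,
$$
  \int_I\|u\|_2^2dt\le C|\{u\ne0\}|^{2/(d+2)}\Big(\sup_I\|u\|_2^2+\int_I\|\na u\|_2^2dt\Big).
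$$

(T2) {\em Growth lemma} \cite{KS81}, \cite[Chapter VII]{Lie96}. Let $\mathcal L=\pa_t-\sum g_{ij}\pa_{ij}-\sum g_i\pa_i$ have measurable coefficients with $\Lambda^{-1}I\le(g_{ij})\le\Lambda I$ and $|g_i|\le\Lambda$ in $Q=B_r\times(-r^2,0]$, $r\le1$. Let $u\in C^{2,1}(Q)$ satisfy $u\le1$, $\mathcal Lu\le0$ in $\{u>0\}$, and $|\{u\le0\}|\ge\gamma|Q|$. Then $u\le1-\eta$ in $B_{\theta r}\times(-\theta^2r^2,0]$, where $\theta,\eta\in(0,1)$ depend only on $d,\Lambda,\gamma$.

(T3) {\em Neumann problem.} If $u\in C^2(\Om)$ and $\pa_\nu u=0$, then $\|\na u\|_{W^{1,r}(\Omega)}\le C_r\|\Delta u\|_r$ for $1<r<\infty$ \cite{ADN59}. The pointwise bounds for the Neumann function give (cf.\ \cite{Yud63})
$$
  |\na u(x)-\na u(x')|\le C\|\Delta u\|_\infty|x-x'|\log\frac{e\operatorname{diam}\Omega}{|x-x'|}.
$$

(T4) {\em Schauder theory} \cite[Theorem IV.5.3]{LSU68}. Let $0<l<2$, $l\ne1$. A linear uniformly parabolic Neumann problem with coefficients and right-hand side in $C^{l,l/2}$ and compatible initial datum in $C^{2+l}$ has a unique solution in $C^{2+l,1+l/2}$, with the corresponding estimate.

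(T5) {\em Commutator lemma} \cite[Lemma II.1]{DL89}. Let $u$ be bounded, $v\in H^1$, and let the index $\eta$ denote mollification in space. On compact subsets, $\diver(u_\eta v)-\diver(uv)_\eta$ is bounded in $L^1$ by $C\|u\|_{L^\infty}\|v\|_{H^1}$ and tends to zero in $L^1$ as $\eta\to0$.

\begin{lemma}[Interpolation]\label{lem.int}
Let $u\in C^2(\Om)$ have the modulus of continuity $\omega$ and satisfy $\pa_\nu u=0$. For $s\ge2$ and $\delta,\eta>0$, there exists $C=C(\Omega,\omega,s,\delta,\eta)$ such that
$$
  \int_{\{u\ge\delta\}}|\na u|^{2s}dx\le\eta\int_{\{u\ge\delta/2\}}|D^2u|^sdx+C\|\na u\|_2^2.
$$
\end{lemma}

\begin{proof}
Let $r$ satisfy $\omega(3r)\le\delta/2$. Cover $\Om$ by balls $B_r(x_l)$, $x_l\in\Om$, such that the overlap of the doubled balls is bounded in terms of $d$. If $B_r(x_l)$ meets $\{u\ge\delta\}$, then $u\ge\delta/2$ in $B:=B_{2r}(x_l)\cap\Omega$. Let $\zeta$ be a cutoff function which equals one in $B_r(x_l)$ and is supported in $B_{2r}(x_l)$. Then
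\begin{align*}
  \int_B(\zeta|\na u|)^{2s}dx&=-\int_B(u-u(x_l))\diver\big(\zeta^{2s}|\na u|^{2s-2}\na u\big)dx\\
  &\le C\omega(2r)\int_B(\zeta|\na u|)^{2s-2}|D^2u|dx+C_r\int_B(\zeta|\na u|)^{2s-1}dx.
\end{align*}
By Young's inequality, the left-hand side is at most $C\omega(2r)^s\int_B|D^2u|^sdx+C_r\int_B|\na u|^2dx$. We sum over $l$ and choose $r$ small.
\end{proof}

\begin{lemma}[A convex energy]\label{lem.G}
Let \eqref{S} hold. For large $\Lambda$, the function $\G=\en_0+\Lambda|c|^2/\rho$ is uniformly convex in $\dom_0\setminus\{0\}$.
\end{lemma}

\begin{proof}
Write $v=sc+v'$ with $\sum_iv_i'=0$, and set $\gamma=s+b\cdot v'$. Then $|v-\gamma c|\le C|v'|$, and differentiation gives
$$
  v\cdot\G''v=\rho\sigma^2\gamma^2-2v\cdot Av+\frac{2\Lambda}{\rho}|v'|^2
  \ge K\gamma^2-C\rho|\gamma||v'|-C|v'|^2+\frac{2\Lambda}{\rho}|v'|^2.
$$
Since $K\ge\rho/C$ and $\rho\le C$, the right-hand side is at least $(\rho\gamma^2+|v'|^2)/C\ge|v|^2/C$ for large $\Lambda$.
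\end{proof}

For a function $f$ of $c$, we set $f(c|\hat c)=f(c)-f(\hat c)-f'(\hat c)\cdot(c-\hat c)$.

\begin{lemma}[Invertibility of $c\mapsto(p,w)$]\label{lem.inv}
Let \eqref{C} hold. Then $c\mapsto\mu$ and $c\mapsto(p,w)$ are diffeomorphisms from $\dom$ onto $\R^n$ and $(0,\infty)\times\ell^\perp$, respectively. The inverse $\CC$ of the second map extends continuously by $\CC(0,w)=0$. If $\hat c=\CC(\hat p,\hat w)$ varies in a compact subset of $\dom$, then
\begin{align}
  \en(c|\hat c)&\ge|c-\hat c|^2/C&&\mbox{for }c\in\dom_0,\label{3.low}\\
  \en(\CC(p,w)|\hat c)&\le C\big(|p-\hat p|^2+|w-\hat w|^2\big)&&\mbox{for }p\ge0,\ w\in\ell^\perp.\label{3.up}
\end{align}
\end{lemma}

\begin{proof}
As in \cite{JMZ18}, $c\mapsto\mu$ is an injective local diffeomorphism with $|\mu|\to\infty$ as $c\to\pa\dom$, hence it is onto. Along the line $\mu=w+s\ell$, we have $dp/ds=\rho>0$. Since $\log c_i-C\le\mu_i\le C(1+p)$, it follows that $p\to0$ as $s\to-\infty$ and $p\to\infty$ as $s\to\infty$. Thus $c\mapsto(p,w)$ is a diffeomorphism, and $|c|\le Cp$ gives the continuity at $p=0$.

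Near $\hat c$ and $(\hat p,\hat w)$, respectively, both inequalities follow from Taylor's formula. Estimate \eqref{3.low} extends to the bounded set $\dom_0$ by convexity. Away from $(\hat p,\hat w)$, estimate \eqref{3.up} follows from $\en(c|\hat c)\le C(1+p)$.
\end{proof}


\section{Proof of Theorems \ref{thm.weak} and \ref{thm.class}}\label{sec.zero}

In this section, $\eps=0$ and \eqref{S} holds. We first construct classical solutions and then obtain weak solutions as their limits.

\subsection{Local existence}\label{sec.loc}

Let $c^0$ be as in Theorem \ref{thm.class}. Let $\mathcal B$ be the set of all $u$ with norm at most $L$ in $C^{2+\alpha,1+\alpha/2}(\Om\times[0,T])$ such that $u(0)=p^0$, $\pa_\nu u=0$, and $\min p^0\le u\le\max p^0$. For $u\in\mathcal B$, the field $\na u$ is tangent to $\pa\Omega$. We solve $\pa_tz=\na u\cdot\na z$, $z(0)=z^0$, by characteristics, and then
$$
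  \pa_tp=K(u,z)\Delta p+\na u\cdot\na p,\quad\pa_\nu p=0,\quad p(0)=p^0.
$$
We have $|\na z|\le e^{CLT}\|\na z^0\|_\infty$. By interpolation, $u-p^0$ and $\na u-\na p^0$ are bounded in $C^{\alpha,\alpha/2}$ by $CLT^\beta$ for some $\beta>0$. Hence, for $T\le T(L)$, the coefficients are bounded in $C^{\alpha,\alpha/2}$ independently of $L$. By (T4) and the maximum principle, $u\mapsto p$ maps $\mathcal B$ into itself if $L$ is large.

The set $\mathcal B$ is convex and compact in $C^{2,1}$, and the map is continuous because the linear problems are uniquely solvable. Schauder's fixed-point theorem yields a solution to \eqref{1.pz}, and $c=R(p,z)z$ is a classical solution. The time $T$ depends only on $\min p^0$, $\|p^0\|_{C^{2+\alpha}}$, and $\|z^0\|_{C^1}$.

The flow of $-\na p$ is of class $C^{1+\alpha}$, and so is $z$. Applying (T4) with $l=1+\alpha$ to $p$ times a cutoff function in time, we see that $p\in C^{3+\alpha,(3+\alpha)/2}$ for $t>0$, up to $\pa\Omega$. This justifies the computations below.

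\subsection{Uniform estimates}

Let $c$ be a classical solution on $[0,T)$, $T\le\infty$, let $\int_\Omega\log(2+p^0)dx\le E_0$, and fix $\tau\in(0,1)$. Unless stated otherwise, constants depend only on $\Omega,A,b,E_0$, and $\tau$. By \eqref{1.ei} and \eqref{2.eos},
$$
  J(t):=\int_t^T\|\na p\|_2^2ds\le C,
$$
and there exists $k_0\ge1$ such that $|\{p(t)>k_0\}|\le|\Omega|/2$ for all $t$.

\begin{lemma}[Upper bound]\label{lem.up}
It holds that $p\le C(1+t^{-1/2})$, where $C$ is independent of $\tau$.
\end{lemma}

\begin{proof}
Let $k\ge k_0$ and $E_k=\int_\Omega e_k^+dx$. By \eqref{2.ek}, $dE_k/dt=-\|\na(p-k)_+\|_2^2$. By \eqref{2.psi} and the H\"older and Sobolev-Poincar\'e inequalities, there exists $\beta\in(0,1)$ such that
$$
  E_k\le Ck^{-2}\|(p-k)_+\|_2^2\le Ck^{-2}|\{p>k\}|^\beta\|\na(p-k)_+\|_2^2.
$$
Fix $t$ and $L\ge k_0$, and set $k_j=L(2-2^{-j})$, $t_j=t(1-2^{-j})$, $Y_j=E_{k_j}(t_j)$. Then $Y_0\le CE_0$. For $s\ge t_j$, \eqref{2.psi} gives $|\{p(s)>k_{j+1}\}|\le C4^jY_j$. Since $E_k(s)$ is nonincreasing in $k$ and $s$,
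$$
  2^{-j-1}t\,Y_{j+1}\le\int_{t_j}^{t_{j+1}}E_{k_{j+1}}ds\le CL^{-2}(4^jY_j)^\beta Y_j.
$$
By (T1), $Y_j\to0$ if $L^2t\ge C$. Then $E_{2L}(t)=0$, that is, $p(t)\le2L$.
\end{proof}

The next proof follows the two-alternative scheme for the porous-medium equation \cite{DF85}. Interior estimates for nondivergence equations of this type were obtained by a different method in \cite{CS21}.

\begin{lemma}[Continuity]\label{lem.cont}
In $\Om\times[\tau,T)$, the pressure has a modulus of continuity depending only on $\Omega,A,b,E_0$, and $\tau$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.up}, $p\le M$ for $t\ge\tau/2$. For $x_0\in\Om$ and $t_0\ge\tau$, set $Q_r=(B_r(x_0)\cap\Omega)\times(t_0-r^2,t_0]$, where $r\le r_0(\Omega,\tau)$. Let $m_-$ and $m_+$ be the infimum and supremum of $p$ in $Q_r$, and fix $\delta>0$. We claim that there exist $\theta,\eta\in(0,1)$, depending also on $\delta$, such that if $m_+-m_-\ge\delta$, the oscillation of $p$ in $Q_{\theta r}$ is at most $m_+-m_--\eta$. Applying this at most $M/\eta$ times makes the oscillation smaller than $\delta$, which proves the lemma.

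Set $l=m_-+\delta/2$. Let $\varkappa=\varkappa(\Omega)\in(0,1)$ and $\gamma>0$ be small constants specified below.

{\em Case 1: $|\{p<l\}\cap Q_{\varkappa r}|\le\gamma r^{d+2}$.} Let $\delta/4\le k\le M$ and $u=(k-p)_+$. By \eqref{2.psi}, $u^2/C\le e_k^-\le Cu^2$. Multiplying \eqref{2.ek} by the square of a cutoff function $\zeta$ gives
$$
  \frac{d}{dt}\int_\Omega e_k^-\zeta^2dx+\int_\Omega|\na u|^2\zeta^2dx
  =\int_\Omega\big(e_k^-\pa_t\zeta^2+(e_k^--u)\na u\cdot\na\zeta^2\big)dx.
$$
If $\zeta$ vanishes initially, we infer that
$$
  \sup_t\|u\zeta\|_2^2+\int\|\na(u\zeta)\|_2^2dt\le C\iint_{\{p<k\}}\big(|\na\zeta|^2+|\pa_t\zeta|\big)dxdt.
$$
We take $k_j=m_-+\frac\delta4(1+2^{-j})$, $r_j=\frac{\varkappa r}{2}(1+2^{-j})$, and cutoff functions between $Q_{r_{j+1}}$ and $Q_{r_j}$. By (T1), the numbers $Y_j=r^{-d-2}|\{p<k_j\}\cap Q_{r_j}|$ satisfy $Y_{j+1}\le C16^jY_j^{1+2/(d+2)}$. For small $\gamma$, it follows that $Y_j\to0$. Hence $p\ge m_-+\delta/4$ in $Q_{\varkappa r/2}$.

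{\em Case 2: $|\{p<l\}\cap Q_{\varkappa r}|>\gamma r^{d+2}$.} In $\{p>l\}$, we have $1/\Lambda\le K\le\Lambda$ for some $\Lambda=\Lambda(\delta,M)$, and
$$
  (\pa_t-K\Delta)e^{\Lambda p}=\Lambda e^{\Lambda p}(1-\Lambda K)|\na p|^2\le0.
$$
We apply (T2) to $u=(e^{\Lambda p}-e^{\Lambda l})/(e^{\Lambda m_+}-e^{\Lambda l})$; the values of $K$ in $\{u\le0\}$ are irrelevant. Near $\pa\Omega$, we first pass to normal coordinates, in which $\Delta$ has no mixed normal-tangential derivatives, and reflect evenly. Since $\pa_\nu u=0$, the reflected function is of class $C^{2,1}$ and satisfies an inequality of the same type. We choose $\varkappa$ such that some coordinate cylinder with vertex $(x_0,t_0)$ lies between $Q_{\varkappa r}$ and $Q_r$. Since $m_+-l\ge\delta/2$, we obtain $p\le m_+-\eta$ in $Q_{\theta r}$.
\end{proof}

\begin{lemma}[Weighted Hessian estimate]\label{lem.H2}
For $t\ge2\tau$,
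$$
  \|\na p(t)\|_2^2+\int_t^T\int_\Omega p|D^2p|^2dxds\le CJ(t-\tau).
$$
\end{lemma}

\begin{proof}
Let $t\ge\tau$. Choose a smooth, concave, nondecreasing function $H\le2\delta$ with $H(s)=s$ for $s\le\delta$. By \eqref{2.K}, we can fix $\delta$ so small that $\frac23H(p)\le K$. Moreover, $p/C\le H(p)\le p$. We multiply the identity $|D^2p|^2-(\Delta p)^2=\diver(D^2p\na p-\Delta p\na p)$ by $H(p)$ and integrate by parts twice:
$$
  \int_\Omega H\big(|D^2p|^2-(\Delta p)^2\big)dx
  =\int_\Omega\Big(\frac32H'|\na p|^2\Delta p+\frac12H''|\na p|^4\Big)dx
  +\frac12\int_{\pa\Omega}H\pa_\nu|\na p|^2dS.
$$
For $H(p)=p$, this is the identity used in \cite{DP21,Jac22}. Multiplying the pressure equation by $-\Delta p$ and inserting it, we find that
\begin{align*}
  \frac12\frac{d}{dt}\|\na p\|_2^2&+\int_\Omega\Big(\big(K-\tfrac23H\big)(\Delta p)^2+\tfrac23H|D^2p|^2\Big)dx\\
  &=\frac13\int_\Omega H''|\na p|^4dx-\int_\Omega(1-H')|\na p|^2\Delta p\,dx
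  +\frac13\int_{\pa\Omega}H\pa_\nu|\na p|^2dS.
\end{align*}
The first term on the right-hand side is nonpositive. The second integrand is supported in $\{p\ge\delta\}$. By Young's inequality and Lemmas \ref{lem.int} and \ref{lem.cont}, its integral is bounded by
\begin{equation}\label{4.abs}
  \eta\int_\Omega p|D^2p|^2dx+C_\eta\|\na p\|_2^2\quad\mbox{for any }\eta>0.
\end{equation}
Since $\pa_\nu p=0$, we have $|\pa_\nu|\na p|^2|\le C|\na p|^2$ on $\pa\Omega$. By the trace inequality in $W^{1,1}(\Omega)$, the boundary term is at most $C\int_\Omega(p|\na p|^2+|\na p|^3+p|\na p||D^2p|)dx$. As
$$
  \int_\Omega|\na p|^3dx=-\int_\Omega p\diver(|\na p|\na p)dx\le C\int_\Omega p|\na p||D^2p|dx,
$$
it is also bounded by \eqref{4.abs}. Therefore,
$$
  \frac{d}{dt}\|\na p\|_2^2+\frac1C\int_\Omega p|D^2p|^2dx\le C\|\na p\|_2^2\quad\mbox{for }t\ge\tau.
$$
For $t\ge2\tau$, we integrate from a time $s\in(t-\tau,t)$ at which $\|\na p(s)\|_2^2\le J(t-\tau)/\tau$.
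\end{proof}

\begin{lemma}[Bound for $\Delta p$]\label{lem.q}
Let $p\ge m>0$ in $\Omega\times[t_0,T)$, where $t_0\ge2\tau$. Then, with $C$ depending also on $m$,
$$
  \|\Delta p(t)\|_\infty\le CJ(t-2\tau)^{1/(4d+8)}\quad\mbox{for }t\ge t_0+2\tau.
$$
\end{lemma}

\begin{proof}
For $t\ge t_0$, we have $1/C\le K\le C$ and $\|\na p\|_2\le C$. Set $q=K\Delta p$ and $F=2D^2p\na p-\Delta p\na p$.

{\em Step 1: Energy inequality for $q$.} We differentiate $\int_\Omega\Delta p\,\phi\,dx=-\int_\Omega\na p\cdot\na\phi\,dx$ in time and use $\pa_tp=q+|\na p|^2$. For all $\phi\in H^1(\Omega)$, this gives
$$
  \Big\langle\pa_t\frac qK,\phi\Big\rangle+\int_\Omega\frac qK\na p\cdot\na\phi\,dx
  =-\int_\Omega(\na q+F)\cdot\na\phi\,dx.
$$
Let $\Theta$ be convex with locally Lipschitz derivative, and take $\phi=\Theta'(q)$. As $K$ is of class $C^1$, the chain rule applies, and the left-hand side equals
$$
  \frac{d}{dt}\int_\Omega\frac{\Theta(q)}{K}dx
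  +\int_\Omega\Big(\pa_t\frac1K-\diver\frac{\na p}{K}\Big)\big(q\Theta'(q)-\Theta(q)\big)dx.
$$
Since $D_tz=0$ and $D_tp=q$, the first factor in the last integral is $-K^{-2}(\pa_pK+1)q$. In particular, it contains no derivative of $z$. We conclude that
\begin{equation}\label{4.q}
  \frac{d}{dt}\int_\Omega\frac{\Theta(q)}{K}dx+\frac12\int_\Omega\Theta''(q)|\na q|^2dx
  \le\int_\Omega\Big(\frac12\Theta''(q)|F|^2+C|q|\,|q\Theta'(q)-\Theta(q)|\Big)dx.
\end{equation}

{\em Step 2: $L^r$ bounds.} Let $r\ge2$ and
$$
  Y=\int_\Omega\frac{|q|^r}{K}dx,\quad I_1=\int_\Omega|q|^{r+1}dx,\quad
  I_2=\int_\Omega|q|^{r-2}|\na q|^2dx,\quad I_3=\int_\Omega|\na p|^{2r+2}dx.
$$
By (T3), $\|D^2p\|_{r+1}^{r+1}\le CI_1$. Lemmas \ref{lem.int} and \ref{lem.cont} therefore give
\begin{equation}\label{4.I3}
  I_3\le\eta I_1+C_\eta\quad\mbox{for any }\eta>0.
\end{equation}
By Young's inequality, $\int_\Omega|q|^{r-2}|F|^2dx\le C(I_1+I_3)$. Thus \eqref{4.q} with $\Theta(q)=|q|^r$ yields
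$$
  \frac{dY}{dt}+I_2\le C(I_1+1).
$$
On the other hand, an integration by parts shows that
$$
  I_1\le C\int_\Omega|q|^{r-1}q\,\Delta p\,dx=-Cr\int_\Omega|q|^{r-1}\na q\cdot\na p\,dx
  \le\eta I_2+\frac C\eta\int_\Omega|q|^r|\na p|^2dx.
$$
By Young's inequality and \eqref{4.I3} with a smaller parameter, the last term is at most $I_1/2+C_\eta$. Hence $I_1\le2\eta I_2+C_\eta$, and for small $\eta$ we obtain $dY/dt+I_1\le C$. Since $I_1\ge Y^{1+1/r}/C$, it follows that $Y\le C$ for $t\ge t_0+\tau$. By (T3), for these times and all $r<\infty$,
\begin{equation}\label{4.Lr}
  \|\na p(t)\|_\infty+\|D^2p(t)\|_r\le C_r.
\end{equation}

{\em Step 3: $L^\infty$ bound.} Let $t\ge t_0+2\tau$, $Q=\Omega\times(t-\tau,t)$, and $G=|F|^2+q^2+|q|^3$. By \eqref{4.Lr}, the Cauchy-Schwarz inequality, and Lemma \ref{lem.H2},
$$
  \|G\|_{L^{d+2}(Q)}^{d+2}\le C\iint_Q|D^2p|(1+|D^2p|)^{3d+5}dxds
  \le C\|D^2p\|_{L^2(Q)}\le CJ(t-2\tau)^{1/2}.
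$$
For $L>0$, set $k_j=L(2-2^{-j})$, $t_j=t-\frac\tau2(1+2^{-j})$, and let $Y_j$ be the measure of $\{q>k_j\}$ in $\Omega\times(t_j,t)$. Let $\zeta_j$ be a cutoff function in time which vanishes at $t_j$ and equals one on $[t_{j+1},t]$, and set $u_j=\zeta_j(q-k_j)_+$. Then \eqref{4.q} with $\Theta(q)=(q-k_j)_+^2$ gives
$$
  \sup_{(t_j,t)}\|u_j\|_2^2+\int_{t_j}^t\|\na u_j\|_2^2ds\le C2^j\|G\|_{L^{d+2}(Q)}Y_j^{1-1/(d+2)}.
$$
By (T1), $Y_{j+1}\le C8^jL^{-2}\|G\|_{L^{d+2}(Q)}Y_j^{1+1/(d+2)}$. Since $Y_0\le|\Omega|$, we have $Y_j\to0$ whenever $L^2\ge C\|G\|_{L^{d+2}(Q)}$, and then $q(t)\le2L$. The same argument applies to $-q$.
\end{proof}

\subsection{Global existence of classical solutions}

Suppose that the repeated application of Section \ref{sec.loc} yields a solution only on $[0,T)$ with $T<\infty$. Lemma \ref{lem.q} with $m=\min p^0$ and small $\tau$ shows that $\Delta p$ is bounded in $\Omega\times[0,T)$. By (T3), $\na p$ and hence $\pa_tp$ are bounded. By interpolation, $\na p$ is bounded in $C^{\alpha,\alpha/2}$.

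Let $X(s;x,t)$ be the trajectory of $-\na p$ through $(x,t)$. The log-Lipschitz estimate in (T3) implies that
\begin{equation}\label{4.flow}
  |X(0;x,t)-X(0;x',t)|\le C|x-x'|^\beta,\quad\beta=\exp\Big(-C\int_0^T\|\Delta p\|_\infty ds\Big).
\end{equation}
Thus $z(x,t)=z^0(X(0;x,t))$ is uniformly H\"older continuous in $x$. Since $z(x,t)=z(X(s;x,t),s)$, also
\begin{equation}\label{4.zt}
  |z(x,t)-z(x,s)|\le C\Big(\int_s^t\|\na p\|_\infty dt'\Big)^\beta.
\end{equation}
Hence $K(p,z)$ is H\"older continuous up to time $T$, and (T4) shows that $D^2p$ is bounded. Consequently, $z$ is bounded in $C^1$, and (T4) now gives a bound for $p$ in $C^{2+\alpha,1+\alpha/2}$. The lengths of the local existence intervals are therefore bounded from below, which contradicts $T<\infty$.

Uniqueness follows from Theorem \ref{thm.lim}(ii), which is proved independently in Section \ref{sec.lim}.

\subsection{Large-time asymptotics}\label{sec.lt}

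Let $c$ be a global classical solution. Constants may now also depend on positive upper and lower bounds for $p^\infty$, and $\lambda>0$ may decrease from line to line. By \eqref{1.ii} and \eqref{1.pinf},
$$
  0=\int_\Omega\frac{R(p,z)-R(p^\infty,z)}{R(p^\infty,z)}dx=\int_\Omega g\,(p-p^\infty)dx.
$$
Here $1/C\le g\le C$ for $t\ge1$, by Lemma \ref{lem.up} and $\pa_pR\simeq(1+p)^{-2}$. Thus the mean of $p$ differs from $p^\infty$ by at most $C\|\na p\|_2$, and
\begin{equation}\label{4.poi}
  \|p-p^\infty\|_2\le C\|\na p\|_2.
\end{equation}
By \eqref{2.ek} and \eqref{2.psi}, the function $E=\int_\Omega e_{p^\infty}dx\ge0$ satisfies $dE/dt=-\|\na p\|_2^2$ and $E\le C\|p-p^\infty\|_2^2$. Hence $J(t)\le E(t)\le Ce^{-\lambda t}$ for $t\ge1$.

By Lemma \ref{lem.H2} and \eqref{4.poi}, $\|p(t)-p^\infty\|_2$ decays exponentially. By Lemma \ref{lem.cont}, there is a time $t_0$, depending only on the same quantities as the constants, such that $p\ge p^\infty/2$ for $t\ge t_0$. Lemma \ref{lem.q} and (T3) then give, for $t\ge t_*:=t_0+2$ and all $r<\infty$,
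\begin{equation}\label{4.dec}
  \|\Delta p(t)\|_\infty+\|p(t)-p^\infty\|_{W^{2,r}(\Omega)}\le C_re^{-\lambda t}.
\end{equation}
In particular, \eqref{4.flow} and \eqref{4.zt} hold with $T=\infty$ and some $\beta>0$. So $z(t)$ and $c(t)$ converge uniformly and exponentially fast. This completes the proof of Theorem \ref{thm.class}.

\subsection{Existence of weak solutions}

Let $c^0$ be admissible, and let $z^0$ be any fixed element of $\Sigma$ on the vacuum set. Choose $z^{0,j}\in C^\infty(\Om;\Sigma)$ with $z^{0,j}\to z^0$ a.e., and $0\le f_j\in C_c^\infty(\Omega)$ with $f_j\to\log(1+p^0)$ a.e.\ and in $L^1(\Omega)$. Set
$$
  p^{0,j}=e^{f_j}-1+1/j,\qquad c^{0,j}=R(p^{0,j},z^{0,j})z^{0,j}.
$$
Then $c^{0,j}\to c^0$ a.e., $\en(c^{0,j})\to\en(c^0)$ in $L^1(\Omega)$, and the corresponding final pressures converge to $p^\infty$. The classical solutions $c^j$ with these data satisfy Lemmas \ref{lem.up}--\ref{lem.H2} and \eqref{4.dec} uniformly in $j$.

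{\em Step 1: Limit in the equation.} For a subsequence, $p^j\to p$ locally uniformly in $\Om\times(0,\infty)$, $\na p^j\rightharpoonup\na p$ in $L^2(\Omega\times(0,\infty))$, and $c^j(t)\rightharpoonup c(t)$ in $L^2(\Omega)$ for every $t\ge0$. The last convergence holds because $\pa_tc^j$ is bounded in $L^2(0,\infty;H^1(\Omega)')$. The limit satisfies Lemma \ref{lem.up}, estimate \eqref{4.dec}, and $\rho\simeq p/(1+p)$ for $t>0$. We do not know yet that $p=p(c)$.

Let $P_\delta$ be smooth and constant on $[0,\delta/2]$, with $0\le P_\delta'\le1$ and $P_\delta(s)=s$ for $s\ge\delta$. By Lemmas \ref{lem.int} and \ref{lem.H2}, $\na P_\delta(p^j)$ is bounded in $L^2(I;H^1(\Omega))\cap L^4(\Omega\times I)$ for compact intervals $I\subset(0,\infty)$. By interpolation, it converges to $\na P_\delta(p)$ strongly in $L^2(\Omega\times I)$. Since
$$
  |c^j\otimes\na(p^j-P_\delta(p^j))|\le C\delta|\na p^j|,
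$$
and likewise for the limit, $c^j\otimes\na p^j\rightharpoonup c\otimes\na p$. Hence \eqref{1.weak} holds. By \eqref{4.dec}, $c(t)$ converges exponentially in $H^1(\Omega)'$ to some $c(\infty)=c^\infty$.

Since $K^2\le Cp$ for $t\in I$, the functions $K(c^j)\Delta p^j$ are bounded in $L^2(\Omega\times I)$. Let $q$ be a weak limit and $v=-\na p$. Let $\chi_\delta$ be smooth with $\chi_\delta=0$ on $[0,\delta]$, $\chi_\delta=1$ on $[2\delta,\infty)$, and $|\chi_\delta'|\le C/\delta$. Passing to the limit in the pressure equation gives
\begin{equation}\label{4.chi}
  \pa_t\chi_\delta(p)+v\cdot\na\chi_\delta(p)=\chi_\delta'(p)q,\qquad\chi_\delta(p)\in H^1(\Omega\times I).
\end{equation}

{\em Step 2: Renormalization.} The function $h(c)=|c|^2/\rho$, with $h(0)=0$, is convex, continuous, and homogeneous of degree one. We claim that $\mathcal H(t)=\int_\Omega h(c(t))dx$ is constant on $[0,\infty]$.

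Consider the open set $U=\{p>0\}\subset\Omega\times(0,\infty)$. Locally in $U$, $\rho$ is bounded from below and $v$, $\na v$ are square integrable. Mollifying in space, we have $\pa_tc_\eta+\diver(c_\eta\otimes v)=r_\eta$, and $r_\eta\to0$ in $L^1_{\rm loc}(U)$ by (T5). By homogeneity,
$$
  \pa_th(c_\eta)+\diver(h(c_\eta)v)=h'(c_\eta)\cdot r_\eta.
$$
Since $c_\eta(t)\to c(t)$ in $L^1_{\rm loc}(\Omega)$ for every $t$, we obtain for all $0<t_1<t_2<\infty$
\begin{equation}\label{4.ren}
  \int_\Omega h(c)\phi\,dx\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\int_\Omega h(c)(\pa_t\phi+v\cdot\na\phi)dxdt,
\end{equation}
whenever $\phi\in H^1(\Omega\times(t_1,t_2))$ is continuous and vanishes outside a compact subset of $U$.

We take $\phi=\chi_\delta(p)\xi_s$, where $\xi_s$ is a cutoff function in $x$ which increases linearly from $0$ to $1$ for $s\le\dist(x,\pa\Omega)\le2s$. On the support of $\phi$, we have $v=-\na P_\delta(p)$. This field belongs to $L^2(t_1,t_2;H^1(\Omega))$ and has zero normal trace. By Poincar\'e's inequality in the boundary strip, $\chi_\delta(p)v\cdot\na\xi_s\to0$ in $L^1$ as $s\to0$. Using \eqref{4.chi} and the bound $h(c)\le C\delta$ on the support of $\chi_\delta'(p)$, we arrive at
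$$
  \bigg|\int_\Omega h(c)\chi_\delta(p)dx\Big|_{t_1}^{t_2}\bigg|
  \le C\int_{t_1}^{t_2}\int_{\{\delta<p<2\delta\}}|q|dxdt\to0\quad\mbox{as }\delta\to0.
$$
Thus $\mathcal H(t_1)=\mathcal H(t_2)$.

If $t_1\ge t_*$, then $p\ge p^\infty/2$ and $v\in L^1(t_1,\infty;H^1(\Omega))$. By (T5), $r_\eta\to0$ in $L^1(t_1,\infty;L^1_{\rm loc}(\Omega))$. So the same argument with $\phi=\xi_s$ applies with $t_2=\infty$. Finally, convexity, \eqref{1.ii} for $c^j$, and the weak continuity of $c$ give, for $t>0$,
$$
  \mathcal H(t)\le\lim_{j\to\infty}\int_\Omega h(c^j(t))dx=\mathcal H(0)\le\liminf_{s\to0}\mathcal H(s)=\mathcal H(t).
$$
This proves the claim.

{\em Step 3: Strong convergence.} Fix $t>0$. Let $z=c/\rho$ where $\rho>0$ and $z=0$ elsewhere. Then
$$
  \int_\Omega\rho^j|z^j-z|^2dx=\int_\Omega\big(h(c^j)-2c^j\cdot z+\rho^j|z|^2\big)dx\to\mathcal H(0)-\mathcal H(t)=0.
$$
Hence $z^j(t)\to z(t)$ in measure on $\{p(t)>0\}$, while $c^j(t)\to0$ on the complement. It follows that $c^j(t)=R(p^j,z^j)z^j$ converges strongly in $L^2(\Omega)$ and that $p=p(c)$. In view of Lemma \ref{lem.up}, we can pass to the limit in \eqref{1.ei} and \eqref{1.ii}. The same computation, with $c(t)$ and $c^\infty$ in place of $c^j$ and $c$, shows that $c(t)\to c^\infty$ strongly and $p(c^\infty)=p^\infty$. Theorem \ref{thm.weak} is proved.


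\section{Proof of Theorem \ref{thm.eps}}\label{sec.eps}

\subsection{Control of the mean values}

Let $c=\CC(p,w)$ with $(p,w)\in H^1(\Omega)$, $\int_\Omega\en(c)dx\le E_0$, and $\int_\Omega c_idx\ge m_0>0$ for all $i$. We claim that
\begin{equation}\label{5.mean}
  \|p\|_2+\|w\|_2\le C\big(1+\|\na p\|_2+\|\na w\|_2\big),
\end{equation}
where $C$ depends on $E_0$ and $m_0$. By \eqref{2.eos}, $p\le C$ on a set of measure at least $|\Omega|/2$, and Poincar\'e's inequality gives the bound for $p$. Since $c$ is bounded, the set $\{c_i\ge m_0/(2|\Omega|)\}$ has measure at least $1/C$. On this set, \eqref{1.F} gives $w_j-w_i=\mu_j-\mu_i\le C(1+p)$ for all $j$. Thus the mean of $w_j-w_i$ over $\Omega$ is bounded from above by the right-hand side of \eqref{5.mean}. As $i,j$ are arbitrary and $\sum_iw_i=0$, the claim follows.

\subsection{Existence of weak solutions}

We use the boundedness-by-entropy scheme of \cite{Jue15}. Let $m>d/2+1$ be an integer, and let $X=H^m(\Omega;\R^n)$ in the case \eqref{1.nf} and $X=H^m(\Omega;\R^n)\cap H_0^1(\Omega;\R^n)$ in the case \eqref{1.eq}. Set $B=c\otimes c+\eps D(c)$. Given $\tau>0$ and $c^{k-1}$, we seek $\mu^k\in X$ such that $c^k=c(\mu^k)$ satisfies
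$$
  \frac1\tau\int_\Omega(c^k-c^{k-1})\cdot\phi\,dx+\int_\Omega\na\phi:B(c^k)\na\mu^kdx+\tau(\mu^k,\phi)_{H^m}=0
  \quad\mbox{for }\phi\in X.
$$
Taking $\phi=\mu^k$ and using the convexity of $\en$ and $\na p=\sum_ic_i\na\mu_i$, we obtain
\begin{equation}\label{5.ei}
  \int_\Omega\en(c^k)dx+\tau\int_\Omega\big(|\na p^k|^2+\eps\na w^k:D(c^k)\na w^k\big)dx
  +\tau^2\|\mu^k\|_{H^m}^2\le\int_\Omega\en(c^{k-1})dx.
\end{equation}
Freezing $c^k$ and applying the Lax-Milgram lemma defines a compact continuous map on $L^\infty(\Omega;\R^n)$. If the first term of the scheme is multiplied by a parameter in $[0,1]$, the same test function bounds all fixed points. So $\mu^k$ exists by the Leray-Schauder theorem.

Let $c^\tau,p^\tau,w^\tau$ be the piecewise constant interpolants, and fix $T>0$. In the case \eqref{1.nf}, constant test functions and \eqref{5.ei} show that the masses change by $O(\sqrt{\tau T})$, so \eqref{5.mean} applies for small $\tau$. In the case \eqref{1.eq}, we use Poincar\'e's inequality. In both cases, $V^\tau=(p^\tau,w^\tau)$ is bounded in $L^2(0,T;H^1(\Omega))$, and the discrete time derivative of $c^\tau$ is bounded in $L^2(0,T;X')$. Since $\CC$ is bounded and continuous,
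$$
  |\CC(V)-\CC(V')|\le\eta(1+|V|+|V'|)+C_\eta|V-V'|\quad\mbox{for any }\eta>0.
$$
Thus $c^\tau=\CC(V^\tau)$ is approximated in $L^1_{\rm loc}$ by its spatial mollifications, uniformly in $\tau$. Each mollification is locally bounded in $BV$ with respect to $(x,t)$. Hence, for a subsequence and all $T$, $c^\tau\to c$ a.e.\ and $V^\tau\rightharpoonup(p,w)$ in $L^2(0,T;H^1(\Omega))$.

Where $b\cdot c=1$, we have $p^\tau\to\infty$. Where $c\in\dom_0\setminus\dom$ and $c\neq0$, we have $|w^\tau|\to\infty$. By Fatou's lemma, both sets are negligible. Therefore $p=p(c)$ a.e., and $c\in\dom$, $w=\Pi\mu(c)$ a.e.\ in $\{\rho>0\}$. Since $\tau\mu^\tau\to0$ in $L^2(0,T;X)$ and $D$ is continuous, the limit satisfies \eqref{1.weak}. By \eqref{2.eos}, $\en(c^\tau)\to\en(c)$ in $L^1(\Omega\times(0,T))$. Summing \eqref{5.ei} and using weak lower semicontinuity gives \eqref{1.ei}.

\subsection{Large-time asymptotics}

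Let $c$ be any weak solution. Since either $\mu(c^\infty)=0$ or the masses are conserved,
$$
  E(t):=\int_\Omega\en(c(t)|c^\infty)dx=\int_\Omega\big(\en(c(t))-\en(c^\infty)\big)dx.
$$
We claim that $E\le CN$ for a.e.\ $t$, where $N=\|\na p\|_2^2+\|\na w\|_2^2$. In the case \eqref{1.eq}, this follows from \eqref{3.up} with $\hat c=c^\Gamma$ and Poincar\'e's inequality.

In the case \eqref{1.nf}, we have $E\le E(0)N$ if $N\ge1$. If $N\le1$, let $(\hat p,\hat w)$ be the mean of $(p,w)$ over $\Omega$. By \eqref{5.mean} and $p\ge\rho/C$, it lies in a fixed compact subset of $(0,\infty)\times\ell^\perp$. With $\hat c=\CC(\hat p,\hat w)$, estimate \eqref{3.up} and Poincar\'e's inequality give
$$
  E\le E+|\Omega|\en(c^\infty|\hat c)=\int_\Omega\en(c|\hat c)dx\le CN.
$$

Now \eqref{1.ei} implies that $E(t)+\lambda\min\{1,\eps\}\int_s^tE\,dt'\le E(s)$ for $s=0$ and a.e.\ $s>0$, and all $t\ge s$. Hence $E(t)\le E(0)e^{-\lambda\min\{1,\eps\}t}$, and \eqref{3.low} completes the proof.


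\section{Proof of Theorem \ref{thm.lim}}\label{sec.lim}

We use the relative entropy method \cite{Daf79}. In case (i), let $\G=\en$. The range of $\bar c$ is then contained in a compact subset of $\dom$, since $\bar z$ is transported and $\bar p=p(\bar c)$ obeys the maximum principle. In case (ii), let $\G$ be the function from Lemma \ref{lem.G}; note that $\G-\en$ is of the form $\rho f(z)$. In both cases, \eqref{1.ei} holds for $\G$ with $s=0$, we have $p=c\cdot\G'-\G$, and $\G(c|\bar c)\ge|c-\bar c|^2/C$.

The function $\bar\mu=\G'(\bar c)$ is of class $C^1$. Since $\G''(\bar c)\bar c=p'(\bar c)$, it satisfies
$$
  \pa_t\bar\mu=\na\bar p\cdot\na\bar\mu+p'(\bar c)\Delta\bar p,\qquad
  \pa_t\bar p=\bar c\cdot\pa_t\bar\mu,\qquad\na\bar p=\sum_i\bar c_i\na\bar\mu_i.
$$
We write $\G(c|\bar c)=\G(c)-c\cdot\bar\mu+\bar p$, take $\phi=\bar\mu$ in \eqref{1.weak}, and use $-\int_\Omega\na\bar p\cdot\na(p-\bar p)dx=\int_\Omega(p-\bar p)\Delta\bar p\,dx$. This leads to
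\begin{align*}
  \int_\Omega\G(c|\bar c)(t)dx&+\int_0^t\|\na(p-\bar p)\|_2^2ds
  \le\eps\int_0^t\int_\Omega\na(\bar\mu-w):D(c)\na w\,dxds\\
  &+\int_0^t\int_\Omega\Big(\sum_i(c_i-\bar c_i)\na\bar\mu_i\cdot\na(p-\bar p)+p(c|\bar c)\Delta\bar p\Big)dxds.
\end{align*}
For $t\le T$, the first term on the right-hand side is at most $C_T\eps$, by Young's inequality. The term containing $c_i-\bar c_i$ is bounded at each time by $\frac14\|\na(p-\bar p)\|_2^2+C_T\|c-\bar c\|_2^2$.

The remainder $p(c|\bar c)$ needs care, because $\G$ grows only like $\log p$. By \eqref{1.ei} and \eqref{2.eos}, there exists $L\ge1+\max\bar p$, independent of $\eps$ and $t$, such that $|\{p\le L\}|\ge|\Omega|/2$. On $\{p\le L\}$, the state $c$ stays away from $b\cdot c=1$, so
$$
  |p(c|\bar c)|+|p-\bar p|^2\le C|c-\bar c|^2.
$$
Poincar\'e's inequality then gives
\begin{equation}\label{6.poi}
  \|p-\bar p\|_2^2\le C\big(\|\na(p-\bar p)\|_2^2+\|c-\bar c\|_2^2\big).
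\end{equation}
On $\{p>L\}$, we have $|c-\bar c|\ge1/C$, and therefore
$$
  |p(c|\bar c)|\le C+|p-\bar p|\le\eta|p-\bar p|^2+C_\eta|c-\bar c|^2.
$$
Choosing $\eta$ small and using \eqref{6.poi}, we arrive at
$$
  \|c(t)-\bar c(t)\|_2^2+\int_0^t\|\na(p-\bar p)\|_2^2ds\le C_T\eps+C_T\int_0^t\|c-\bar c\|_2^2ds.
$$
Gronwall's lemma and \eqref{6.poi} yield both statements.


\begin{thebibliography}{99}

\bibitem{ADN59} S.~Agmon, A.~Douglis, and L.~Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I. {\em Commun. Pure Appl. Math.} 12 (1959), 623-727.

\bibitem{AB79} D.~Aronson and P.~B\'enilan. R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$. {\em C. R. Acad. Sci. Paris} 288 (1979), A103-A105.

\bibitem{BHIM12} M.~Bertsch, D.~Hilhorst, H.~Izuhara, and M.~Mimura. A nonlinear parabolic-hyperbolic system for contact inhibition of cell-growth. {\em Differ. Equ. Appl.} 4 (2012), 137-157.

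\bibitem{Bot26} D.~Bothe. Global classical solutions for ternary Darcy--Maxwell--Stefan diffusion on impermeable domains. Preprint, 2026. {\tt arXiv:2611.39818}.

\bibitem{CS21} H.~Chang-Lara and M.~Santos. H\"older regularity for non-variational porous media type equations. {\tt arXiv:2108.00464}, 2021.

\bibitem{Daf79} C.~Dafermos. The second law of thermodynamics and stability. {\em Arch. Ration. Mech. Anal.} 70 (1979), 167-179.

\bibitem{DP21} N.~David and B.~Perthame. Free boundary limit of a tumor growth model with nutrient. {\em J. Math. Pures Appl.} 155 (2021), 62-82.

\bibitem{DF85} E.~DiBenedetto and A.~Friedman. H\"older estimates for nonlinear degenerate parabolic systems. {\em J. Reine Angew. Math.} 357 (1985), 1-22.

\bibitem{DL89} R.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. {\em Invent. Math.} 98 (1989), 511-547.

\bibitem{DHJ23} P.-E.~Druet, K.~Hopf, and A.~J\"ungel. Hyperbolic-parabolic normal form and local classical solutions for cross-diffusion systems with incomplete diffusion. {\em Commun. Partial Differ. Eqs.} 48 (2023), 863-894.

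\bibitem{DJ20} P.-E.~Druet and A.~J\"ungel. Analysis of cross-diffusion systems for fluid mixtures driven by a pressure gradient. {\em SIAM J. Math. Anal.} 52 (2020), 2179-2197.

\bibitem{GPS19} P.~Gwiazda, B.~Perthame, and A.~\'Swierczewska-Gwiazda. A two-species hyperbolic-parabolic model of tissue growth. {\em Commun. Partial Differ. Eqs.} 44 (2019), 1605-1618.

\bibitem{Jac22} M.~Jacobs. Lagrangian solutions to the porous media equation and reaction diffusion systems. {\tt arXiv:2208.01792}, 2022.

\bibitem{Jue15} A.~J\"ungel. The boundedness-by-entropy method for cross-diffusion systems. {\em Nonlinearity} 28 (2015), 1963-2001.

\bibitem{JMZ18} A.~J\"ungel, J.~Miky\v{s}ka, and N.~Zamponi. Existence analysis of a single-phase flow mixture model with van der Waals pressure. {\em SIAM J. Math. Anal.} 50 (2018), 1367-1395. Theorem numbers refer to {\tt arXiv:1612.04161}.

\bibitem{KS81} N.~Krylov and M.~Safonov. A certain property of solutions of parabolic equations with measurable coefficients. {\em Math. USSR Izv.} 16 (1981), 151-164.

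\bibitem{LSU68} O.~Lady\v{z}enskaja, V.~Solonnikov, and N.~Ural'ceva. {\em Linear and Quasi-Linear Equations of Parabolic Type.} Amer. Math. Soc., Providence, 1968.

\bibitem{Lie96} G.~Lieberman. {\em Second Order Parabolic Differential Equations.} World Scientific, Singapore, 1996.

\bibitem{Wu14} F.~Wu. Global existence and nonlinear diffusion of classical solutions to non-isentropic Euler equations with damping in bounded domain. {\tt arXiv:1405.2842}, 2014.

\bibitem{Yud63} V.~Yudovich. Non-stationary flow of an ideal incompressible liquid. {\em USSR Comput. Math. Math. Phys.} 3 (1963), 1407-1456.

\end{thebibliography}

\end{document}
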